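\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Bifurcation diagrams in dimensions $N\ge 10$]{Classification of bifurcation diagrams for the weighted Gelfand problem in all dimensions $N\ge 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curve of radial solutions of $-\Delta u=\lambda a(|x|)e^u$ in the unit ball of $\R^N$, $N\ge 10$, for an arbitrary continuous positive weight $a$. We prove that the curve has finitely many turning points if and only if the singular solution has finite radial Morse index. No nondegeneracy is assumed. The index is always finite if $N\ge 11$, and for $N=10$ we find the sharp logarithmic threshold for the weight at the origin. This extends Kumagai's classification from $N=10$ to all $N\ge 10$ and settles a case left open by Kumagai and Oka.

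We then determine all finite sequences of Morse indices that occur along the curve, and all finite pairs formed by the index of the singular solution and the number of turning points. The two numbers can differ by an arbitrary amount. They have the same parity for every weight exactly when $N=10$ or $N=11$.
\end{abstract}

\maketitle

\section{Introduction}
Let $B_1$ be the unit ball of $\R^N$. We consider radial solutions of
\begin{equation}\label{gelfand}
-\Delta u=\lambda a(|x|)e^u\quad\text{in }B_1,\qquad u=0\quad\text{on }\partial B_1,
\end{equation}
where $\lambda>0$ and the weight satisfies
\begin{equation}\label{A}
a\in C[0,1],\qquad a>0,\qquad a(0)=1. \tag{$A_0$}
\end{equation}
As in \cite{K24}, we denote by $v(r,\beta)$ the radial solution of
\begin{equation}\label{ivp}
-\Delta v=a(r)e^v,\qquad v(0)=\beta,\quad v'(0)=0 .
\end{equation}
The bounded radial solutions of \eqref{gelfand} are then exactly
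\[
\lambda(\beta)=e^{v(1,\beta)},\qquad u_\beta=v(\cdot,\beta)-v(1,\beta)\qquad(\beta\in\R).
\]
They form the \emph{bifurcation curve}, which tends to a singular solution $(\lambda_*,U_*)$ as $\beta\to\infty$ (Proposition \ref{singular}). A \emph{turning point} is a local extremum of $\lambda(\beta)$, and $T$ denotes the number of turning points. The bifurcation diagram is of
\begin{itemize}
\item \emph{Type I} if $\lambda(\beta)-\lambda_*$ changes sign infinitely often,
\item \emph{Type II} if $T=0$, so that $\lambda(\beta)$ is increasing,
\item \emph{Type III} if $1\le T<\infty$.
\end{itemize}
The \emph{Morse index} $m(u)$ of a solution is the supremum of the dimensions of the subspaces of $H^1_{0,\mathrm{rad}}(B_1)$ on which $\int_{B_1}(|\nabla\xi|^2-\lambda ae^u\xi^2)\,dx$ is negative definite.

\subsection{The case of a constant weight}
For $a=1$, Joseph and Lundgren \cite{JL} found Type I when $3\le N\le 9$ and Type II when $N\ge10$. In the first case the Morse index increases by one at each turning point \cite{NS}. Brezis and V\'azquez \cite{BV} related Type II to the stability of the singular solution. For nonlinearities of power type, Miyamoto \cite{M14} obtained diagrams of Type III when the singular solution is nondegenerate, and he conjectured that
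\begin{equation}\label{conj}
T=m(U_*)
\end{equation}
\cite[Conjecture 1.4]{M14}. For singular solutions with general nonlinearities see \cite{MN23}, and for the borderline dimension $N=10$ see \cite{K25,KM26}.

\subsection{Weighted case}
Kumagai \cite{K24} studied \eqref{gelfand} with $a(|x|)\in C^2(\overline{B_1})$. He showed that only Type I occurs for $3\le N\le9$, and he introduced the weights
\[
a_h(r)=\Big(1+\frac{hr^2}{2(N-2)}\Big)e^{hr^2/(2N)},
\]
whose singular solutions are explicit. For $N\ge10$ we put
\[
\nu=\tfrac12\sqrt{(N-2)(N-10)},\qquad H=j_{\nu,1}^2,
\]
where $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$. The main result of that paper, \cite[Theorem 1.5]{K24}, concerns $N=10$: the diagram is of Type II if $(a/a_H)'\le0$ on $(0,1]$, and of Type III if $(a/a_H)'>0$ on $(0,1]$. Its proof gives $T<\infty$ for every $C^2$ weight in that dimension. It is also remarked there that the method applies if $N=11$ or $a=a_h$.

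Recently Kumagai and Oka \cite[Theorem 1.3]{KO26} treated all $N\ge 10$ for an inhomogeneous problem which reduces to \eqref{gelfand}; see Subsection \ref{application}. Above their threshold they obtain ``Type I or Type III''. They exclude Type I under a nondegeneracy condition, which they verify for $N=10,11$, for the explicit family, and generically along analytic families.

Two questions remain. Is $T$ finite for every weight when $N\ge12$? And which diagrams of Type III occur? In particular, does \eqref{conj} hold for \eqref{gelfand}?

\subsection{Main results}
Our first theorem characterizes the three types for every continuous weight.

\begin{theorem}\label{types}
Let $N\ge10$ and let $a$ satisfy \eqref{A}. The bifurcation diagram is of Type I, II or III according as
\[
m(U_*)=\infty,\qquad m(U_*)=0\qquad\text{or}\qquad 1\le m(U_*)<\infty .
\]
If $m(U_*)<\infty$, then $\lambda'(\beta)$ has only finitely many zeros. Moreover, the following hold.
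\begin{itemize}
\item[(i)] If $N\ge11$, then $m(U_*)<\infty$.
\item[(ii)] Let $N=10$ and suppose that $\ell=\lim_{r\to0}(a(r)-1)|\log r|$ exists in $\R$. Then $m(U_*)<\infty$ if $\ell<1/32$, and $m(U_*)=\infty$ if $\ell>1/32$.
\end{itemize}
\end{theorem}

Thus $T<\infty$ for every H\"older continuous weight and every $N\ge10$. On the other hand, Type I does occur for $N=10$, for instance when $a(r)=1+1/\log(e/r)$. The explicit criterion of \cite{K24} now holds in all dimensions and without the strict inequality.

\begin{theorem}\label{criterion}
Let $N\ge10$ and let $a$ satisfy \eqref{A}.
\begin{itemize}
\item[(i)] If $a/a_H$ is nonincreasing, the diagram is of Type II.
\item[(ii)] If $a/a_H$ is nondecreasing and $a\not\equiv a_H$, then $m(U_*)\ge1$. In this case the diagram is of Type III if $N\ge11$, or if $N=10$ and $a$ is H\"older continuous at $0$.
\end{itemize}
\end{theorem}

In a diagram of Type III, the turning points cut the curve into $T+1$ arcs. On each arc, $m(u_\beta)$ is constant outside the zeros of $\lambda'$ (Lemma \ref{curve}). We list these constants in the order of increasing $\beta$ and call $(m_0,\dots,m_T)$ the \emph{index sequence}. A sequence of integers $(m_0,\dots,m_T)$ with $T\ge1$ is \emph{admissible} if
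\[
m_0=0,\qquad m_i\ge1\quad\text{and}\quad |m_i-m_{i-1}|=1\quad(1\le i\le T).
\]

\begin{theorem}\label{sequences}
Let $N\ge10$.
\begin{itemize}
\item[(i)] If $a$ satisfies \eqref{A} and the diagram is of Type III, then the index sequence is admissible. Moreover, either $m(U_*)=m_T$, or else $N\ge12$, $m_T\ge2$ and $m(U_*)=m_T-1$.
\item[(ii)] Every admissible sequence is the index sequence of a weight $a(|x|)\in C^\infty(\overline{B_1})$ which satisfies \eqref{A}, $(a/a_H)'>0$ on $(0,1]$, and $m(U_*)=m_T$.
\item[(iii)] If $N\ge12$, every admissible sequence with $m_T\ge2$ is also the index sequence of a weight $a(|x|)\in C^\infty(\overline{B_1})$ which satisfies \eqref{A} and $m(U_*)=m_T-1$.
\end{itemize}
\end{theorem}

For given $T\ge1$, the last term of an admissible sequence can be any integer in $[1,T]$ with the parity of $T$, and nothing else. Hence we obtain the exact replacement for \eqref{conj}.

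\begin{corollary}\label{pairs}
The finite pairs $(m(U_*),T)$ which occur for weights satisfying \eqref{A} are $(0,0)$ and the pairs $(m,T)$ with
\begin{itemize}
\item[(i)] $1\le m\le T$ and $T-m$ even, if $N=10$ or $N=11$;
\item[(ii)] $1\le m\le T$, if $N\ge12$.
\end{itemize}
All of them occur for smooth weights.
\end{corollary}

In particular, \eqref{conj} fails for \eqref{gelfand} in every dimension $N\ge10$, even under the hypothesis of \cite[Theorem 1.5(ii)]{K24}. We do not decide \eqref{conj} for the special weights $a_h$, or in its original form without a weight.

Let us describe the two main arguments. The proof of $T<\infty$ in \cite{K24} determines the sign of $\lambda''$ at the zeros of $\lambda'$ from the divergence of an integral. For $N\ge12$ that integral converges and its sign is not determined. We use derivatives of all orders instead. On a small sphere we regard $-v'$ as a function $G$ of $v$. All derivatives of $G$ are positive, and some of them blow up at the singular solution, in the spirit of Pringsheim's theorem on power series with positive coefficients. The first unbounded derivative then prevents the zeros of $\lambda'$ from accumulating. For Theorem \ref{sequences} we construct one-dimensional problems with prescribed index sequences by induction, and we insert them into a thin layer at $\partial B_1$.

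\subsection{Application: the inhomogeneous problem}\label{application}
The problem studied in \cite{KO26} is
\begin{equation}\label{inhom}
-\Delta u=\lambda e^u-f(|x|)\quad\text{in }B_1,\qquad u=0\quad\text{on }\partial B_1 .
\end{equation}
Let $\Delta u_f=f$ in $B_1$ and $u_f=0$ on $\partial B_1$. Then $u-u_f$ solves \eqref{gelfand} with the weight $e^{u_f-u_f(0)}$ and the parameter $\lambda e^{u_f(0)}$. This weight is of class $C^2$ if $f$ is continuous, so Theorem \ref{types} gives the following.

\begin{corollary}
Let $N\ge10$ and $f\in C[0,1]$. Then the curve of radial solutions of \eqref{inhom} has finitely many turning points, and the number of bounded radial solutions is bounded independently of $\lambda$. In particular, case (c) of \cite[Theorem 1.3]{KO26} is always of Type III.
\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:basic} collects the properties of the curve and constructs the singular solution for continuous weights. Section \ref{sec:comp} contains a comparison lemma and the positivity of the derivatives of $G$. In Section \ref{sec:morse} we compute $m(U_*)$. Theorems \ref{types}, \ref{criterion} and \ref{sequences}(i) are proved in Section \ref{sec:class}, and the rest of Theorem \ref{sequences} in Section \ref{sec:constr}.

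\section{Basic properties of radial solutions}\label{sec:basic}
From now on $N\ge10$, $n=N-2$, and $a$ satisfies \eqref{A}. We identify radial functions with functions of $r=|x|$. A dot denotes differentiation in $t=\log r$.

\subsection{The bifurcation curve}
Along a solution of $-\Delta v=ae^v$ the quantity $r^{N-1}v'$ decreases. Hence $v$ stays bounded above as $r$ increases, and every solution extends up to $r=1$. Problem \eqref{ivp} is equivalent to the Volterra equation
\[
v(r)=\beta-\int_0^rs^{1-N}\int_0^s\tau^{N-1}a(\tau)e^{v(\tau)}\,d\tau\,ds .
\]
By the implicit function theorem, $\beta\mapsto v(\cdot,\beta)\in C^2[0,1]$ is analytic. Put
\[
Q=ae^{v(\cdot,\beta)},\qquad z=\partial_\beta v(\cdot,\beta).
\]
Then $-\Delta z=Qz$, $z(0)=1$, $z'(0)=0$ and $z(1)=\lambda'(\beta)/\lambda(\beta)$.

We use Sturm's oscillation theorem in the following form. If $\widetilde Q(r)$ is bounded and piecewise continuous, then the radial Morse index of $-\Delta-\widetilde Q$ on $B_R$ equals the number of zeros in $(0,R)$ of a nontrivial radial solution of $-\Delta\zeta=\widetilde Q\zeta$ which is regular at $0$. In particular, $m(u_\beta)$ is the number of zeros of $z$ in $(0,1)$.

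\begin{lemma}\label{curve}
For all sufficiently negative $\beta$ we have $\lambda'(\beta)>0$ and $m(u_\beta)=0$. The zeros of $\lambda'$ have no finite accumulation point. Away from them, $m(u_\beta)$ is locally constant and $\lambda'$ has the sign $(-1)^{m(u_\beta)}$. On the two sides of a turning point the values of $m(u_\beta)$ differ by one, and the smaller value is taken at the turning point. On the two sides of any other zero of $\lambda'$ they agree.
\end{lemma}

\begin{proof}
Since $Q\le e^\beta\max a$, we have $z\to1$ uniformly as $\beta\to-\infty$. This and analyticity give the first two assertions. The zeros of $z$ are simple, $z(0)=1$, and $z$ depends continuously on $\beta$ in $C^1[0,1]$. This gives the third assertion. It also shows that near a zero $\beta_0$ of $\lambda'$ the index takes only the values $m(u_{\beta_0})$ and $m(u_{\beta_0})+1$. The sign of $\lambda'$ decides between these two values.
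\end{proof}

\subsection{The singular solution}
For $C^2$ weights the next result is contained in \cite[Theorem 1.2]{K24}. We give a proof under \eqref{A}.

\begin{proposition}\label{singular}
There is a unique solution $V_*\in C^2(0,1]$ of $-\Delta V_*=ae^{V_*}$ such that $r^2e^{V_*}\to2n$ and $rV_*'\to-2$ as $r\to0$. Moreover, $v(\cdot,\beta)\to V_*$ in $C^1_{\rm loc}(0,1]$ as $\beta\to\infty$.
\end{proposition}

\begin{proof}
For $W=v+2t-\log(2n)$ the equation becomes
\begin{equation}\label{emden}
\ddot W+n\dot W+2nW=g(t,W):=-2n\big(a(e^t)e^W-1-W\big).
\end{equation}
We write it as $\dot Z=\Lambda Z+(0,g)$ with $Z=(W,\dot W)$. The eigenvalues of $\Lambda$ are negative, so there are an inner product and $c>0$ with $\langle\Lambda Z,Z\rangle\le-2c|Z|^2$. Also $g_W\to0$ as $(t,W)\to(-\infty,0)$. Hence there are $\delta>0$ and $t_0<0$ such that, for $t\le t_0$, solutions in the ball $\{|Z|\le\delta\}$ satisfy
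\[
\frac{d}{dt}|Z_1-Z_2|\le-c|Z_1-Z_2|,\qquad \frac d{dt}|Z|\le-c|Z|+C|a(e^t)-1|
\]
almost everywhere. After decreasing $t_0$, the ball is forward invariant up to time $t_0$. The solutions with $Z(-j)=0$ therefore converge, as $j\to\infty$, to a solution $Z_*=(W_*,\dot W_*)$. It is the only solution which stays in the ball near $t=-\infty$, and
\begin{equation}\label{Zbound}
|Z_*(t)|\le C\int_{-\infty}^te^{-c(t-s)}|a(e^s)-1|\,ds\to0\qquad(t\to-\infty).
\end{equation}
This defines $V_*$ and proves its uniqueness.

The function $v(e^{-\beta/2}r,\beta)-\beta$ solves \eqref{ivp} with initial value $0$ and weight $a(e^{-\beta/2}r)$. As $\beta\to\infty$, it converges in $C^1_{\rm loc}[0,\infty)$ to the solution with weight $1$. For the latter, $Z(t)\to0$ as $t\to+\infty$ \cite{JL}. Thus there is a fixed $\tau$ such that, for large $\beta$, the trajectory $Z$ of $v(\cdot,\beta)$ lies in the ball at time $\tau-\beta/2$. It follows that $Z(t_0)\to Z_*(t_0)$, and continuous dependence finishes the proof.
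\end{proof}

We put
\[
\lambda_*=e^{V_*(1)},\qquad U_*=V_*-V_*(1),\qquad P=ae^{V_*}.
\]
By \eqref{emden},
\begin{equation}\label{r2P}
r^2P=2n-\frac d{dt}(\dot W_*+nW_*),\qquad r^2P\to2n\quad(r\to0).
\end{equation}
The linearized equation at the singular solution is
\begin{equation}\label{lin}
-\Delta\varphi=P\varphi,\qquad\text{that is,}\qquad \ddot\varphi+n\dot\varphi+r^2P\varphi=0 .
\end{equation}
Both roots of $x^2-nx+2n$ are real and smaller than $n-2$. By \eqref{r2P} and Gronwall's inequality, every solution of \eqref{lin} satisfies
\begin{equation}\label{growth}
r^{N-2}|\varphi|+r^{N-1}|\varphi'|=O(r^2)\qquad(r\to0).
\end{equation}
We call \eqref{lin} \emph{nonoscillatory} if it has a solution which is positive on some interval $(0,r_0]$, and \emph{oscillatory} otherwise.

For $a=a_h$ with $h\ge0$, the functions $V_*$ and $P$ are those found in \cite{K24}:
\[
V_h=\log(2n)-2\log r-\frac{hr^2}{2N},\qquad P_h=\frac{2n}{r^2}+h .
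\]
For $h=H$, equation \eqref{lin} has the solution $\phi_H=r^{-n/2}J_\nu(\sqrt H\,r)$, which is positive on $(0,1)$ and vanishes at $1$.

\section{Comparison results}\label{sec:comp}
The first lemma is a variant of \cite[Propositions 4.1 and 4.3]{K24}, which build on the separation argument of Gui, Ni and Wang \cite{GNW}.

\begin{lemma}\label{comparison}
Let $a$ and $\bar a$ satisfy \eqref{A}, with $\bar a/a$ nondecreasing. Let $\bar v$ be the solution of \eqref{ivp} with weight $\bar a$ and initial value $\bar\beta$, or the singular solution for $\bar a$, in which case we set $\bar\beta=\infty$. Put $\bar P=\bar ae^{\bar v}$. Suppose that $-\Delta\varphi=\bar P\varphi$ has a radial solution which is positive on $(0,R)$, $R\le1$, and which is regular at $0$ if $\bar\beta<\infty$. Then, for every $\beta<\bar\beta$,
\[
Q<\bar P\quad\text{and}\quad(z/\varphi)'>0\quad\text{on }(0,R),\qquad z>0\quad\text{on }[0,R].
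\]
\end{lemma}

\begin{proof}
In both cases \eqref{growth} holds. Hence $r^{N-1}\varphi'\to0$, and so $\varphi'<0$ on $(0,R]$. Put
\[
D=\log(\bar P/Q),\qquad E=r^{N-1}(v-\bar v)'=\int_0^r\bar P(1-e^{-D})s^{N-1}\,ds .
\]
The function $D$ is continuous, locally of bounded variation and positive near $0$. As measures, $dD=d\log(\bar a/a)-r^{1-N}E\,dr$. The function $\mathcal W=-r^{N-1}\varphi'D-\varphi E$ tends to $0$ at the origin by \eqref{growth}, and
\[
d\mathcal W=r^{N-1}\bar P\varphi\,(D-1+e^{-D})\,dr-r^{N-1}\varphi'\,d\log(\bar a/a)\ge0 .
\]
So $\mathcal W\ge0$. At a first zero of $D$ in $(0,R)$ we would have $\mathcal W=-\varphi E<0$. Therefore $Q<\bar P$ on $(0,R)$.

Next,
\[
r^{N-1}(\varphi z'-\varphi'z)=\int_0^r(\bar P-Q)\varphi z\,s^{N-1}\,ds .
\]
At a first zero of $z$ in $(0,R]$, the left side would be nonpositive and the right side positive. Thus $z>0$ on $[0,R]$, and the identity gives $(z/\varphi)'>0$.
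\end{proof}

Now suppose that $r_0\in(0,1]$ satisfies
\begin{equation}\label{sep}
z(r,\beta)>0\qquad\text{for all }0\le r\le r_0\text{ and }\beta\in\R .
\end{equation}
Then $\beta\mapsto\mu=v(r_0,\beta)$ is an analytic diffeomorphism of $\R$ onto $(-\infty,\mu_*)$, where $\mu_*=V_*(r_0)$. We use $\mu$ as the parameter and write
\[
w(r,\mu)=v(r,\beta),\qquad w_k=\partial_\mu^kw,\qquad G(\mu)=-w'(r_0,\mu).
\]
Thus $w_1=z/z(r_0)$, and $w_k(r_0)=0$ for $k\ge2$. From $-\Delta w_1=Qw_1$ and $-\Delta w_2=Q(w_2+w_1^2)$ we get
\begin{equation}\label{cubic}
r^{N-1}(w_1'w_2-w_1w_2')=\int_0^rQw_1^3s^{N-1}\,ds\qquad(0<r\le1).
\end{equation}
The following lemma is the key to the finiteness of $T$.

\begin{lemma}\label{absmon}
Assume \eqref{sep}. Then $G^{(k)}>0$ on $(-\infty,\mu_*)$ for every $k\ge0$. If $2k\ge n$, then $G^{(k)}(\mu)\to\infty$ as $\mu\uparrow\mu_*$.
\end{lemma}

\begin{proof}
For $k\ge2$ we have $\partial_\mu^ke^w=e^w(w_k+\mathcal B_k)$. Here $\mathcal B_k$ is a polynomial in $w_1,\dots,w_{k-1}$ with nonnegative coefficients which contains the term $w_1^k$. Differentiating the equation gives $-\Delta w_k-Qw_k=Q\mathcal B_k$, and hence
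\[
\big(r^{N-1}w_1^2(w_k/w_1)'\big)'=-r^{N-1}Qw_1\mathcal B_k\qquad\text{on }(0,r_0).
\]
If $w_1,\dots,w_{k-1}\ge0$ on $[0,r_0]$, then $w_k/w_1$ is nonincreasing there and vanishes at $r_0$. By induction, $w_k\ge0$ on $[0,r_0]$ for all $k\ge1$. Consequently, for all $k\ge0$,
\[
r_0^{N-1}G^{(k)}(\mu)=\int_0^{r_0}a\,\partial_\mu^ke^w\,r^{N-1}\,dr\ge\int_0^{r_0}Qw_1^k\,r^{N-1}\,dr>0 .
\]
Moreover, $-\Delta(\log w_1-w)=|\nabla\log w_1|^2\ge0$ in $B_{r_0}$, and $\log w_1-w=-\mu$ on the boundary. Hence $w_1\ge e^{w-\mu}$ in $B_{r_0}$. By Fatou's lemma and Proposition \ref{singular},
\[
\liminf_{\mu\uparrow\mu_*}r_0^{N-1}G^{(k)}(\mu)\ge\int_0^{r_0}Pe^{k(V_*-\mu_*)}r^{N-1}\,dr\ge c\int_0^{r_0}r^{n-1-2k}\,dr ,
\]
and the last integral is infinite if $2k\ge n$.
\end{proof}

\section{Morse index of the singular solution}\label{sec:morse}

\begin{proposition}\label{morse}
If \eqref{lin} is oscillatory, then $m(U_*)=\infty$. If \eqref{lin} has a solution $\varphi>0$ on $(0,r_0]$, then \eqref{sep} holds, $G$ and $G'$ are bounded, and
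\[
w_1(\cdot,\mu)\to\phi\quad\text{in }C^1_{\rm loc}(0,1]\quad\text{as }\mu\uparrow\mu_*,
\]
where $\phi$ solves \eqref{lin} and satisfies $\phi\ge1$ and $\phi'\le0$ on $(0,r_0]$. In this case $m(U_*)$ is finite and equals the number of zeros of $\phi$ in $(0,1)$.
\end{proposition}

Since $\phi$ is a limit of positive multiples of $z$, it depends on $r_0$ only through a positive factor.

\begin{proof}
In the oscillatory case the zeros of a nontrivial solution accumulate at $0$. So there are infinitely many disjoint open annuli, each containing two of its nodal spheres. On each of them the first Dirichlet eigenvalue of $-\Delta-P$ is negative. Hence $m(U_*)=\infty$.

In the other case, we apply Lemma \ref{comparison} with $\bar a=a$, $\bar v=V_*$ and $R=r_0$. It gives \eqref{sep}, $Q<P$ on $(0,r_0)$, and
\[
G'(\mu)=-z'(r_0)/z(r_0)\le-\varphi'(r_0)/\varphi(r_0).
\]
By Lemma \ref{absmon}, $G$ increases to $-V_*'(r_0)$ and $G'$ increases to a finite limit. Thus the Cauchy data $(1,-G'(\mu))$ of $w_1$ at $r_0$ converge. As $Q\to P$ locally uniformly on $(0,1]$, $w_1$ converges to a solution $\phi$ of \eqref{lin}. The inequalities $w_1'\le0$ and $w_1\ge1$ on $(0,r_0]$ pass to the limit.

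Let $j<\infty$ be the number of zeros of $\phi$ in $(0,1)$. Define $\widetilde Q=Q$ on $[0,r_0]$ and $\widetilde Q=P$ on $(r_0,1]$. The solution of $-\Delta\zeta=\widetilde Q\zeta$ which equals $w_1$ on $[0,r_0]$ tends to $\phi$ in $C^1[r_0,1]$. So it has at least $j$ zeros in $(0,1)$ when $\mu$ is close to $\mu_*$. Since $\widetilde Q\le P$, we get $m(U_*)\ge j$.

Conversely, suppose that the quadratic form of $-\Delta-P$ is negative definite on a $k$-dimensional subspace of $H^1_{0,\rm rad}(B_1)$. The form is continuous by Hardy's inequality. By density, we may assume that the subspace lies in $C_c^\infty(B_R\setminus\{0\})$ for some $R<1$ with $\phi(R)\ne0$. For $\mu$ close to $\mu_*$, the form of $-\Delta-Q$ is also negative definite on it. Then $w_1$ has at least $k$ zeros in $(0,R)$, all of them larger than $r_0$. The zeros of $\phi$ are simple, so $k\le j$.
\end{proof}

\begin{proposition}\label{threshold}
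Assertions (i) and (ii) of Theorem \ref{types} hold.
\end{proposition}

\begin{proof}
By Proposition \ref{morse}, we have to decide whether \eqref{lin} is oscillatory. If $N\ge11$, then $2n<n^2/4$. So $r^{-n/2}$ is a positive supersolution near $0$, and \eqref{lin} is nonoscillatory by Sturm's comparison theorem.

Let $N=10$ and assume that $\ell$ exists. By \eqref{Zbound}, $Z_*=O(1/|t|)$, and hence $|t|\,g(t,W_*(t))\to-16\ell$. Dominated convergence in
\[
Z_*(t)=\int_0^\infty e^{s\Lambda}\big(0,\,g(t-s,W_*(t-s))\big)\,ds
\]
gives $|t|Z_*(t)\to(-\ell,0)$. Put $I=-(\dot W_*+8W_*)$, so that $|t|I\to8\ell$. By \eqref{r2P}, the substitution $y=r^4\varphi$ turns \eqref{lin} into
\[
\ddot y+\dot Iy=0 .
\]
We now use the classical Riccati argument; compare \cite{Hille}. For $y>0$ and $\eta=\dot y/y+I$ we have
\[
(\ddot y+\dot Iy)/y=\dot\eta+(\eta-I)^2 .
\]
If $8\ell<1/4$, choose $y$ so that $\eta=(8\ell-\frac12)/|t|$. The right side is then $(8\ell-\frac14+o(1))/t^2$. So $y$ is a positive supersolution near $t=-\infty$, and \eqref{lin} is nonoscillatory.

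If $8\ell>1/4$, suppose that $y$ is a positive solution near $t=-\infty$. Then $\zeta=|t|\eta$ satisfies
\[
\frac{d\zeta}{d\log|t|}=\zeta+(\zeta-|t|I)^2=\Big(\zeta-|t|I+\frac12\Big)^2+|t|I-\frac14\ge c(1+\zeta^2)
\]
for large $|t|$. Hence $\zeta$ blows up at a finite value of $t$, which is a contradiction.
\end{proof}

\section{Classification of bifurcation diagrams}\label{sec:class}

\subsection{The three types}

\begin{proposition}\label{finite}
If $m(U_*)<\infty$, then $\lambda'$ has finitely many zeros.
\end{proposition}

\begin{proof}
Fix $r_0$ as in Proposition \ref{morse}. Let $k$ be the least integer for which $G^{(k)}$ is unbounded. It exists by Lemma \ref{absmon}, and $k\ge2$ by Proposition \ref{morse}. All derivatives of $G$ are positive and increasing. Therefore, as $\mu\uparrow\mu_*$,
\[
G,G',\dots,G^{(k-1)}\ \text{have finite limits},\qquad G^{(k)}\to+\infty .
\]
For $(\mu,p)\in\R^2$, let $\Phi(\mu,p)$ be the value at $r=1$ of the radial solution of $-\Delta v=ae^v$ with $v(r_0)=\mu$ and $v'(r_0)=-p$. The map which sends Cauchy data at $r_0$ to Cauchy data at $1$ is a smooth local diffeomorphism. So $\Phi$ is smooth and $\nabla\Phi$ never vanishes. Along the curve,
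\[
F(\mu):=\log\lambda=\Phi(\mu,G(\mu)).
\]
Let $p_*$ be the limit of $G$ at $\mu_*$. If $\Phi_p(\mu_*,p_*)=0$, then
\[
F'=\Phi_\mu+\Phi_pG'\to\Phi_\mu(\mu_*,p_*)\ne0 .
\]
If $\Phi_p(\mu_*,p_*)\ne0$, then the chain rule gives
\[
F^{(k)}(\mu)=\Phi_p(\mu,G(\mu))\,G^{(k)}(\mu)+O(1).
\]
Thus $F^{(k)}$ does not vanish on some interval $(\mu_1,\mu_*)$. By Rolle's theorem, $F'$ has at most $k-1$ zeros there. In both cases $\lambda'(\beta)\ne0$ for all large $\beta$, and Lemma \ref{curve} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The three types exclude each other. In view of Propositions \ref{threshold} and \ref{finite}, it remains to identify the type in each of the three cases.

If $m(U_*)=0$, then $\phi>0$ on $(0,1)$. Lemma \ref{comparison} with $\bar a=a$, $\bar v=V_*$ and $R=1$ gives $z(1)>0$ for every $\beta$. So the diagram is of Type II.

If $1\le m(U_*)<\infty$, then $T<\infty$. Since $\phi$ changes sign in $(0,1)$, we have $m(u_\beta)\ge1$ for large $\beta$. By Lemma \ref{curve}, $T\ge1$.

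If $m(U_*)=\infty$, we count intersections, as in \cite{M14,K24}. The function $d=V_*-v(\cdot,\beta)$ solves
\[
-\Delta d=\Big(P\int_0^1e^{-sd}\,ds\Big)d ,
\]
and the coefficient tends to $P$ locally uniformly on $(0,1]$. Since \eqref{lin} is oscillatory, continuous dependence and Sturm's separation theorem show that the number of zeros of $d$ in $(0,1)$ tends to infinity with $\beta$. Also $d\ge V_*-\beta>0$ near $r=0$, locally uniformly in $\beta$. Write $(d,d')=\varrho(\sin\theta,\cos\theta)$ with $\varrho>0$, $\theta$ continuous, and $\theta\in(0,\pi)$ near $r=0$. Then $\theta'=1$ at each zero of $d$. Hence $\theta(1,\beta)$ is a continuous function of $\beta$ which tends to infinity. So $d(1)=\log\lambda_*-\log\lambda(\beta)$ changes sign infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For (i), apply Lemma \ref{comparison} with $\bar a=a_H$, $\bar v=V_H$, $\varphi=\phi_H$ and $R=1$. It gives $\lambda'>0$.

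For (ii), suppose that $m(U_*)=0$, so that $\phi>0$ on $(0,1)$. Apply Lemma \ref{comparison} to the pair $(a_H,a)$ in place of $(a,\bar a)$ and let $\beta\to\infty$. This gives $P_H\le P$. If $P\equiv P_H$, then $V_*-V_H$ is a radial harmonic function which tends to $0$ at the origin, and so $a\equiv a_H$. Hence $P\not\equiv P_H$. The function $\mathcal W=r^{N-1}(\phi'\phi_H-\phi\phi_H')$ satisfies
\[
\mathcal W'=-(P-P_H)\phi\phi_Hr^{N-1},\qquad \mathcal W(1)=-\phi(1)\phi_H'(1)\ge0 .
\]
Thus $\mathcal W\ge c>0$ near $0$, and there
\[
(\phi/\phi_H)'=\mathcal W\,r^{1-N}\phi_H^{-2}\ge c'r^{-1-2\nu}.
\]
It follows that $\phi/\phi_H\to-\infty$ as $r\to0$, which is impossible. So $m(U_*)\ge1$, and Theorem \ref{types} gives the last assertion.
\end{proof}

\subsection{Restrictions on the index sequence}

\begin{proof}[Proof of Theorem \ref{sequences}(i)]
By Lemma \ref{curve}, $m_0=0$ and $|m_i-m_{i-1}|=1$. If $m(u_{\bar\beta})=0$, then Lemma \ref{comparison} with $\bar a=a$, $\varphi=z(\cdot,\bar\beta)$ and $R=1$ shows that $\lambda'>0$ on $(-\infty,\bar\beta)$. Hence $m_i\ge1$ for $i\ge1$.

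Let $j=m(U_*)\ge1$ and fix $r_0$ as in Proposition \ref{morse}. We know that $w_1>0$ on $[0,r_0]$ and $w_1\to\phi$ in $C^1[r_0,1]$. Therefore
\begin{equation}\label{last}
m_T=j\quad\text{if }\phi(1)\ne0,\qquad m_T\in\{j,j+1\}\quad\text{if }\phi(1)=0 .
\end{equation}
It remains to exclude $m_T=j+1$ when $\phi(1)=0$ and $n\le9$. Here we use the divergence of the cubic integral, as in \cite[Proposition 5.3]{K24}.

On $(0,r_0]$ the function $\eta=-\dot\phi/\phi\ge0$ satisfies $\dot\eta=\eta^2-n\eta+r^2P$. We use \eqref{r2P}, the inequality $\eta^2\ge\frac{2n}3\eta-\frac{n^2}9$, and $n\le9$ to get
\[
\frac d{dt}\big(\eta+\dot W_*+nW_*\big)\ge-\frac n3\eta+2n-\frac{n^2}9\ge-\frac n3\Big(\eta-\frac n3\Big).
\]
The integral of the left side over $(t,\log r_0)$ is bounded above, since $\eta(t)\ge0$ and $Z_*$ is bounded. Hence $\int_t^{\log r_0}(\eta-n/3)\ge-C$, which means that $\phi\ge cr^{-n/3}$ on $(0,r_0]$. So $\int_0^{r_0}P\phi^3r^{N-1}\,dr=\infty$. By Fatou's lemma on $(0,r_0)$ and uniform convergence on $[r_0,1]$,
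\[
\int_0^1Qw_1^3r^{N-1}\,dr\to+\infty\qquad(\mu\uparrow\mu_*).
\]
Since $\phi'(1)\ne0$, the quotient $w_1(1)/w_1'(1)$ is defined for $\mu$ near $\mu_*$ and tends to $0$. By \eqref{cubic}, its derivative in $\mu$ is positive there. So the quotient is negative. On a fixed interval $[1-\delta,1]$ the derivative $w_1'$ has a constant sign, opposite to that of $w_1(1)$. Thus $w_1$ has no zero in this interval, and $m_T=j$.
\end{proof}

\section{Weights with a prescribed index sequence}\label{sec:constr}

\subsection{A one-dimensional problem}
A \emph{profile} is a positive nondecreasing step function $b$, with finitely many steps, on an interval $[0,S]$. For $y\in\R$ and $p\ge0$, let $X(s;y,p)$ be the $C^1$ solution of
\begin{equation}\label{1d}
X''=-b(s)e^X,\qquad X(0)=y,\quad X'(0)=-p .
\end{equation}
Put
\[
L(y,p)=X(S;y,p),\qquad M(y,p)=-X'(S;y,p),\qquad \Gamma(y)=L(y,0).
\]
Let $\iota(y)$ be the number of zeros of $X_y(\cdot\,;y,0)$ in $(0,S)$. Lemma \ref{curve} holds for $\Gamma$ and $\iota$, with the same proof. The function $X-y$ depends smoothly on $(e^y,p)$ up to $e^y=0$, where it equals $-ps$. In particular,
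\begin{equation}\label{minus}
\Gamma(y)-y=O(e^y),\qquad M(y,0)=O(e^y)\qquad(y\to-\infty),
\end{equation}
and these estimates may be differentiated.

An \emph{excursion} is a finite sequence $\sigma$ of positive integers which begins and ends with $1$ and whose consecutive terms differ by one. We say that $b$ \emph{realizes} $\sigma$ if $\Gamma$ has finitely many critical points, all nondegenerate, and the values of $\iota$ on the complementary intervals form the sequence $(0,\sigma)$ from left to right.

\begin{proposition}\label{realize}
Every excursion is realized by a profile.
\end{proposition}

We first study \eqref{1d} for large data. Let $b_0$ be the value of $b$ on its first step $(0,\tau)$, and put
\[
K=\sqrt{p^2+2b_0e^y},\qquad \chi=K_y=b_0e^y/K\in(0,K/2].
\]

\begin{lemma}\label{large}
As $K\to\infty$, uniformly in $y\in\R$ and $p\ge0$,
\begin{equation}\label{LM}
L=y-SK-2\log\frac{K+p}{2K}+O(e^{-cK}),\qquad M=K+O(e^{-cK}),
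\end{equation}
and the first and second derivatives of the errors are also $O(e^{-cK})$. In particular,
\begin{equation}\label{derivs}
\begin{aligned}
&L_y=1-(S+o(1))\chi+o(1),\qquad L_p=-Sp/K+o(1),\\
&L_{yy}=-S\chi(1-\chi/K)+O(\chi/K)+o(1),\\
&|L_{yp}|+|L_{pp}|=O(\chi/K)+o(1).
\end{aligned}
\end{equation}
For large $K$ we have $X_p<0$ on $(0,S]$, and every nontrivial solution of $\zeta''=-be^X\zeta$ has at most one zero in $[0,S]$.
\end{lemma}

\begin{proof}
With $\vartheta=(K-p)/(K+p)\in(0,1]$, the solution on $[0,\tau]$ is
\[
X(s)=y-Ks+2\log\frac{1+\vartheta}{1+\vartheta e^{-Ks}} .
\]
For $K\ge1$, the derivatives of $K$, $\vartheta$ and $e^y$ with respect to $(y,p)$ are bounded by powers of $K$. On $[\tau,S]$ write $X=X(\tau)+(s-\tau)X'(\tau)+\Xi$. Then
\[
\Xi''=-b\,e^{X(\tau)+(s-\tau)X'(\tau)}e^{\Xi},\qquad \Xi(\tau)=\Xi'(\tau)=0 .
\]
Here $e^{X(\tau)}\le CK^2e^{-K\tau}$ and $X'(\tau)\le0$. So the coefficient of $e^\Xi$ and its first two derivatives in $(y,p)$ are $O(e^{-cK})$. By Gronwall's inequality the same holds for $\Xi$ and $\Xi'$. This proves \eqref{LM}, even with $S$ replaced by any $s\in[\tau,S]$.

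We have
\[
K_p=p/K,\quad K_{yy}=\chi-\chi^2/K,\quad K_{yp}=-p\chi/K^2,\quad K_{pp}=2\chi/K^2 .
\]
The logarithmic term in \eqref{LM} is $-2\log\frac{1+K_p}2$. Its first and second derivatives are $O(\chi/K)$, and its derivative in $p$ is $-2(K-p)/K^2$. This gives \eqref{derivs}. For $s\in[\tau,S]$ and large $K$ it also gives
\[
X_p(s)=-\frac{sp}K-\frac{2(K-p)}{K^2}+O(e^{-cK})\le-\frac2K+O(e^{-cK})<0 .
\]
On $(0,\tau]$, the function $X'$ is a negative solution of the linearized equation. Since $X_p(0)=0$, Sturm's separation theorem shows that $X_p$ has no zero in $(0,\tau]$. Thus $X_p<0$ on $(0,S]$. The last assertion follows from the same theorem.
\end{proof}

We write $\sigma+1$ for the sequence obtained by adding $1$ to each term of $\sigma$.

\begin{lemma}\label{glue}
Let $b_i$ on $[0,S_i]$ realize the excursion $\sigma_i$, $i=1,2$. For large $A$, the profile
\[
b(s)=b_2(s)\quad(0\le s<S_2),\qquad b(s)=e^Ab_1(s-S_2)\quad(S_2\le s\le S_2+S_1)
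\]
realizes $(\sigma_1,\sigma_2+1,1)$.
\end{lemma}

\begin{proof}
Clearly $b$ is nondecreasing for large $A$. Let $\Gamma_i,M_i,\iota_i$ belong to $b_i$, and let $\Gamma,\iota$ belong to $b$. In this proof $L$, $K$ and $\chi$ belong to $b_1$. With $p(y)=M_2(y,0)>0$ we have
\[
\Gamma(y)=L\big(A+\Gamma_2(y),p(y)\big)-A,\qquad \Gamma'=L_y\Gamma_2'+L_pp' .
\]
The function $X_y(\cdot\,;y,0)$ for $b$ takes the values $\Gamma_2'(y)$ at $S_2$ and $\Gamma'(y)$ at $S_2+S_1$. By the last assertion of Lemma \ref{large}, whenever $K=K(A+\Gamma_2(y),p(y))$ is large,
\begin{equation}\label{count}
\iota=\iota_2+1\quad\text{if }\Gamma'\Gamma_2'<0,\qquad \iota=\iota_2\quad\text{if }\Gamma'\Gamma_2'>0 .
\end{equation}

We choose three large constants in the order $Y$, $Y_1$, $A$. We require that the critical points of $\Gamma_2$ lie in $(-Y,Y)$ and those of $\Gamma_1$ in $(-\infty,Y_1)$. By \eqref{minus}, we may also require that
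\begin{equation}\label{left}
\Gamma_2\ge y-1,\qquad \Gamma_2'\ge\tfrac12,\qquad p+|p'|\le1\qquad\text{for }y\le-Y .
\end{equation}

\medskip\noindent
\textbf{Step 1.} \textit{The range $y\le Y_1-A$.}

By \eqref{minus}, the function $\Gamma(\cdot-A)+A-\Gamma_1$ and its first two derivatives tend to $0$ uniformly on $(-\infty,Y_1]$ as $A\to\infty$. Recall that $\Gamma_1'\to1$ at $-\infty$. Hence the critical points of $\Gamma$ in this range are nondegenerate and correspond to those of $\Gamma_1$. For fixed $y$, the function $X_y(\cdot\,;y-A,0)$ converges in $C^1$ to $1$ on $[0,S_2]$, and to the translate of $X_y(\cdot\,;y,0)$ for $b_1$ on $[S_2,S_2+S_1]$. So $\iota$ runs through $(0,\sigma_1)$.

\medskip\noindent
\textbf{Step 2.} \textit{The range $Y_1-A\le y\le Y$.}

Here $p$ is bounded in terms of $Y$, and $A+\Gamma_2\ge Y_1-1$. Thus $K$ is large when $Y_1$ is large. For bounded $p$ and $K\to\infty$, we have $\chi\sim K/2$. By \eqref{derivs}, $L_y\sim-S_1K/2$, and $\rho=L_p/L_y$ tends to $0$ together with its first derivatives. Write
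\[
\Gamma'=L_y\,(\Gamma_2'+\rho p'),\qquad L_y<0 .
\]
By \eqref{left}, $\Gamma'<0$ on $[Y_1-A,-Y]$. On $[-Y,Y]$ we have $\rho p'\to0$ in $C^1$ as $A\to\infty$. So the critical points of $\Gamma$ in this range are nondegenerate and correspond to those of $\Gamma_2$. At any fixed point of $[-Y,Y]$ where $\Gamma_2'\ne0$, we have $\Gamma'\Gamma_2'<0$ for large $A$. By \eqref{count}, $\iota$ runs through $(1,\sigma_2+1)$. The first term continues the last term of Step 1.

\medskip\noindent
\textbf{Step 3.} \textit{The range $y\ge Y$.}

In this step $o(1)$ denotes quantities which are small for large $Y$, uniformly in $y\ge Y$ and in $A$. We apply \eqref{LM} to $b_2$ with initial slope $0$. If $K_2$ is the corresponding value of $K$, a constant multiple of $e^{y/2}$, then
\[
\Gamma_2=-S_2K_2+2\log K_2+\text{const}+O(e^{-cK_2}),\qquad p=K_2+O(e^{-cK_2}),
\]
with two derivatives. So $x=\Gamma_2(y)$ decreases to $-\infty$, and $p=\Pi(x)$ with
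\[
\Pi'=-1/S_2+o(1),\qquad \Pi''=o(1).
\]
Since $K\ge p$ is large, \eqref{derivs} applies. We have $\Gamma'=D(x)\Gamma_2'$, where
\[
D(x)=\frac d{dx}L(A+x,\Pi(x))=1-(S_1+o(1))\chi+\frac{S_1}{S_2}\frac pK+o(1).
\]
At a zero of $D$, therefore, $\frac1{2S_1}\le\chi\le\frac2{S_1}+\frac2{S_2}$. At such a point \eqref{derivs} gives
\[
D'=L_{yy}+2L_{yp}\Pi'+L_{pp}(\Pi')^2+L_p\Pi''=-S_1\chi+o(1)<0 .
\]
Thus $D$ has at most one zero, and it is simple. At $y=Y$ we have $D<0$ for large $A$. As $y\to\infty$ we have $\chi\to0$, and so $D>0$. Hence $\Gamma$ has exactly one critical point in this range, and it is nondegenerate. Since $\iota_2=1$ here, \eqref{count} shows that $\iota$ drops from $2$ to $1$ at this point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
For a constant profile and $p=0$,
\[
X=y-2\log\cosh\frac{Ks}2,\qquad X_y=1-\frac{Ks}2\tanh\frac{Ks}2 .
\]
So a constant profile realizes the excursion $(1)$. Any longer excursion has the form $(\sigma_1,\sigma_2+1,1)$ with shorter excursions $\sigma_1$ and $\sigma_2$: cut it after the next-to-last occurrence of $1$. The result follows from Lemma \ref{glue} by induction on the length.
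\end{proof}

\subsection{Boundary layers}

\begin{proof}[Proof of Theorem \ref{sequences}(ii) and (iii)]
Let $(m_0,\dots,m_T)$ be admissible. If $m_T\ge2$, we append the terms $m_T-1,\dots,1$. The result has the form $(0,\sigma)$ with an excursion $\sigma$. Let $b$ on $[0,S]$ realize $\sigma$, and let $y_1<y_2<\cdots$ be the critical points of $\Gamma$. Replacing $b$ by $e^\theta b$ replaces $L(y,p)$ by $L(y+\theta,p)-\theta$. So we are free to translate the variable $y$.

\medskip\noindent
\textbf{Step 1.} \textit{Definition of the weights.}

Choose smooth nondecreasing functions $b_\e$ on $(-\infty,S]$ such that $b_\e=0$ on $(-\infty,0]$, $b_\e\le\max b$, and $b_\e\to b$ in $L^1(0,S)$ as $\e\to0$. For $h\in\{0,H\}$, $|\theta|\le1$ and $R=1+\e S$, put
\[
\tilde a(r)=a_h(r)\Big(1+\frac{e^\theta}{\e^2a_h(1)}\,b_\e\Big(\frac{r-1}\e\Big)\Big)\quad(0\le r\le R),\qquad a(r)=\tilde a(Rr).
\]
Then $a(|x|)$ is smooth and satisfies \eqref{A}. The scaling $v\mapsto v(R\,\cdot)+2\log R$ preserves turning points and Morse indices. We may therefore work with $\tilde a$ on $B_R$.

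On $[0,1]$ we have $\tilde a=a_h$. So \eqref{sep} holds with $r_0=1$, by Lemma \ref{comparison} with $\bar a=a_H$ and $\varphi=\phi_H$. The corresponding $G$ and $\mu_*=V_h(1)$ do not depend on $\e$ or $\theta$. The function $G$ is bounded. By Lemma \ref{absmon}, $G'$ and $G''$ are positive, and they are bounded on $(-\infty,\mu_*-\delta]$ for each $\delta>0$.

In the variable $s=(r-1)/\e\in[0,S]$ the equation becomes
\[
X''+\frac{(N-1)\e}{1+\e s}X'+\e^2\tilde a(1+\e s)e^X=0 .
\]
Let $X^\e(s;y,p)$ be its solution with the initial data of \eqref{1d}, and let $L^\e=X^\e(S)$. The coefficient $\e^2\tilde a(1+\e s)$ is bounded and tends to $e^\theta b$ in $L^1$. We apply continuous dependence to $X^\e-y$, with $(e^y,p)$ as parameters. It shows that
\begin{equation}\label{conv}
X^\e(\cdot\,;y,p)-X(\cdot\,;y+\theta,p)+\theta\to0\quad\text{in }C^1[0,S],
\end{equation}
together with the first two derivatives in $(y,p)$, uniformly for $y\le\mu_*$, $0\le p\le1$ and $|\theta|\le1$. Along the bifurcation curve,
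\begin{equation}\label{layer}
F(\mu):=w(R,\mu)=L^\e(\mu,\e G(\mu)),\qquad w_1(1+\e s,\mu)=X^\e_y+\e G'(\mu)X^\e_p .
\end{equation}

Suppose now that $y_T<\mu_*-\delta$ and that $\Gamma$ has no critical point in $(y_T,\mu_*-\delta]$. By \eqref{conv} and \eqref{layer}, $F-\Gamma$ and its first two derivatives tend to $0$ uniformly on $(-\infty,\mu_*-\delta]$ as $(\e,\theta)\to0$. For each such $\mu$, the function $w_1(1+\e s,\mu)$ tends to $X_y(s;\mu,0)$ in $C^1[0,S]$. Hence, for small $\e$ and $\theta$, this part of the curve has exactly $T$ turning points, and its Morse indices are $m_0,\dots,m_T$. It remains to exclude critical points of $F$ in $[\mu_*-\delta,\mu_*)$ and to compute $m(U_*)$.

\medskip\noindent
\textbf{Step 2.} \textit{Proof of (ii).}

We claim that there is $y_*>y_T$ such that $\Gamma$ has no critical point in $(y_T,y_*]$ and
\begin{equation}\label{samesign}
L_y(y_*,0)\,L_p(y_*,0)>0 .
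\end{equation}
If $m_T=1$, both factors are negative for large $y_*$, by Lemma \ref{large}. Let $m_T\ge2$. At $y_{T+1}$ the index drops to $m_T-1$. So $X_y(\cdot\,;y_{T+1},0)$ has $m_T-1$ zeros in $(0,S)$ and vanishes at $S$. Thus $X_y'(S)$ has the sign $(-1)^{m_T}$. The Wronskian $X_yX_p'-X_y'X_p$ equals $-1$, so $L_p(y_{T+1},0)$ has the same sign. This is also the sign of $\Gamma'$ on $(y_T,y_{T+1})$. Hence any $y_*$ slightly less than $y_{T+1}$ satisfies \eqref{samesign}.

Take $h=H$ and $\theta=0$, and translate so that $y_*=\mu_*$. For small $\delta$ and $\e$, we have $L^\e_yL^\e_p>0$ at $(\mu,\e G(\mu))$ for all $\mu\in[\mu_*-\delta,\mu_*]$. Since $G'>0$,
\[
F'=L^\e_y+\e G'L^\e_p\ne0\qquad\text{on }[\mu_*-\delta,\mu_*).
\]
So the index sequence is $(m_0,\dots,m_T)$. The function $\phi$ is a nontrivial limit of positive multiples of $z$. Hence $\phi(1)\ge0$ and $\phi'(1)\le0$, and these numbers are not both zero. Evaluating the derivatives of $L^\e$ at $\mu=\mu_*$, we get
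\[
\phi(R)=\phi(1)L^\e_y-\e\phi'(1)L^\e_p\ne0 .
\]
By \eqref{last}, $m(U_*)=m_T$.

Finally, $a_H(Rr)=a_{HR^2}(r)$, so $a/a_{HR^2}$ is nondecreasing. The expression
\[
(\log a_h)'=\frac{2hr}{2n+hr^2}+\frac{hr}N
\]
is strictly increasing in $h$ for $r>0$. Therefore $(a/a_H)'>0$ on $(0,1]$.

\medskip\noindent
\textbf{Step 3.} \textit{Proof of (iii).}

Let $N\ge12$ and $m_T\ge2$. Take $h=0$ and translate so that $y_{T+1}=\mu_*$. Let $\gamma$ be the smaller root of $x^2-nx+2n$. This polynomial is negative at $n/3$ because $n>9$, so $3\gamma<n$. Lemma \ref{comparison}, applied to the weight $1$ with $\varphi=r^{-\gamma}$, gives $Q<2nr^{-2}$ and $w_1\le r^{-\gamma}$ on $(0,1)$. By \eqref{cubic},
\[
0<G''(\mu)=\int_0^1Qw_1^3r^{N-1}\,dr\le2n\int_0^1r^{n-1-3\gamma}\,dr<\infty .
\]
Since $G''$ is increasing, $G$ extends to a $C^2$ function on $(-\infty,\mu_*]$ with bounded derivatives. By \eqref{conv} and \eqref{layer}, $F-\Gamma(\cdot+\theta)+\theta$ and its first two derivatives tend to $0$ uniformly on this whole interval, uniformly in $\theta$.

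The function $\theta\mapsto\Gamma'(\mu_*+\theta)$ changes sign at $0$, and $F'(\mu_*)$ is continuous in $\theta$. So we can choose $\theta=\theta_\e\to0$ such that $F'(\mu_*)=0$. As $\Gamma''(\mu_*)\ne0$, we have $F''\ne0$ on $[\mu_*-\delta,\mu_*]$ for small $\delta$ and $\e$. Thus $F'\ne0$ on $[\mu_*-\delta,\mu_*)$, and the index sequence is $(m_0,\dots,m_T)$.

The function $\phi$ is positive on $(0,1]$, and $\phi(R)=F'(\mu_*)=0$. By \eqref{layer}, $\phi(1+\e s)$ tends to $X_y(s;y_{T+1},0)$ in $C^1[0,S]$. The limit has $m_T-1$ simple zeros in $(0,S)$ and a simple zero at $S$. So for small $\e$, $\phi$ has exactly $m_T-1$ zeros in $(0,R)$. By Proposition \ref{morse}, $m(U_*)=m_T-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
H.~Brezis and J.~L. V\'azquez.
\newblock Blow-up solutions of some nonlinear elliptic problems.
\newblock {\em Rev. Mat. Univ. Complut. Madrid}, 10(2):443--469, 1997.

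\bibitem{GNW}
C.~Gui, W.-M. Ni, and X.~Wang.
\newblock On the stability and instability of positive steady states of a semilinear heat equation in $\mathbf R^n$.
\newblock {\em Comm. Pure Appl. Math.}, 45(9):1153--1181, 1992.

\bibitem{Hille}
E.~Hille.
\newblock Non-oscillation theorems.
\newblock {\em Trans. Amer. Math. Soc.}, 64:234--252, 1948.

\bibitem{JL}
D.~D. Joseph and T.~S. Lundgren.
\newblock Quasilinear Dirichlet problems driven by positive sources.
\newblock {\em Arch. Rational Mech. Anal.}, 49:241--269, 1972/73.

\bibitem{K24}
K.~Kumagai.
\newblock Classification of bifurcation diagrams for semilinear elliptic equations in the critical dimension.
\newblock arXiv:2309.00990, 2023.

\bibitem{K25}
K.~Kumagai.
\newblock Classification of bifurcation structure for semilinear elliptic equations in a ball.
\newblock arXiv:2507.06760, 2025.

\bibitem{KM26}
K.~Kumagai and Y.~Miyamoto.
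\newblock Bifurcation diagram for super-exponential Gel'fand problems in the borderline dimension $N=10$.
\newblock arXiv:2605.30946, 2026.

\bibitem{KO26}
K.~Kumagai and Y.~Oka.
\newblock Large-time behavior and grow-up rates of inhomogeneous semilinear heat equations.
\newblock arXiv:2608.04440, 2026.

\bibitem{M14}
Y.~Miyamoto.
\newblock Structure of the positive solutions for supercritical elliptic equations in a ball.
\newblock {\em J. Math. Pures Appl. (9)}, 102(4):672--701, 2014.

\bibitem{MN23}
Y.~Miyamoto and Y.~Naito.
\newblock Singular solutions for semilinear elliptic equations with general supercritical growth.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 202(1):341--366, 2023.

\bibitem{NS}
K.~Nagasaki and T.~Suzuki.
\newblock Spectral and related properties about the Emden--Fowler equation $-\Delta u=\lambda e^u$ on circular domains.
\newblock {\em Math. Ann.}, 299:1--15, 1994.

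\end{thebibliography}

\end{document}
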